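\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nil}{\mathbf{nil}}
\newcommand{\emp}{\mathbf{emp}}
\newcommand{\nul}{\mathit{null}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\img}{\mathit{img}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\args}{\mathit{args}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\pr}[1]{\mathtt{#1}}
\newcommand{\tup}[1]{\mathbf{#1}}

\begin{document}

\title{Deciding Non-Local Entailments in Inductive Separation Logic in Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Iosif, Rogalewicz and Vojnar reduced entailment in Separation Logic with inductive definitions to inclusion of tree automata. Their polynomial reduction is complete when both sides are local, that is, when all pointers follow a spanning tree. We remove this restriction. The left-hand side may be defined by arbitrary rules. If the right-hand side has connected rules with at most $k$ parameters, and the models of one of the two sides have width at most $w$, we decide entailment in time $2^{n^{O(kw)}}$. Local definitions are the case $k=w=2$. For established right-hand sides the hypothesis on width holds automatically. Entailment is then EXPTIME-complete for every fixed $k$, whatever the left-hand side, where previous bounds were doubly exponential. We also prove, unconditionally, that the exponent $kw$ is optimal up to a constant factor.
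\end{abstract}

\section{Introduction}

Separation Logic (SL) describes linked data structures by inductively defined predicates. Verifying a program against such descriptions requires deciding entailments $\varphi\models\psi$. This problem is undecidable in general \cite{AGHKO,IRV}. It is decidable for progressing, connected and established rules \cite{IRS}, and is 2EXPTIME-complete there \cite{EIP20,MPZ}.

Iosif, Rogalewicz and Vojnar \cite{IRV} found a fragment that is exponentially cheaper. Their main theorem translates an entailment, in polynomial time, into an inclusion between tree automata (TA). The translation is sound, and it is complete if both sides are \emph{local}. This covers doubly-linked lists and trees with parent pointers. It does not cover trees with linked leaves or skip lists.

In this paper we determine how far that theorem extends. We replace locality by a bound $w$ on the \emph{width} of models, a measure akin to tree width, and we need this bound for one side only. The left-hand rules are unrestricted. The right-hand rules allocate at most one cell each, are connected, and have at most $k$ parameters, not counting global ones. For problems of size $n$ we prove the following.
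\begin{itemize}
\item Entailment has a sound and complete test that runs in time $2^{n^{O(kw)}}$ (Theorem~\ref{thm:main}). For all fixed $k$ and $w$ it therefore reduces to TA inclusion in polynomial time.
\item If the right-hand rules are established, no hypothesis on width is needed. Entailment is then EXPTIME-complete for each fixed $k$, and takes time $2^{n^{O(k)}}$ (Theorem~\ref{thm:est}).
\item Both exponents are optimal up to a constant factor (Theorem~\ref{thm:lower}). In particular, no polynomial reduction to TA inclusion exists if $k$ or $w$ grows with $n$, however slowly.
\end{itemize}

The method is a counting argument. As in the doubly exponential procedures, we summarize a part of a heap by its \emph{type}, which lists the ways in which the right-hand rules can parse it. We then compute the types generated by each left-hand predicate. One type has only exponential size. The double exponential comes from the number of types, and it arises even for a fixed right-hand side, because left-hand predicates may have many parameters. We show that only exponentially many of these types belong to parts of heaps of small width. If the computation finds more, it may stop and reject.

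\medskip\noindent\emph{Related work.}
The most general upper bound we know of is due to Echenim, Iosif and Peltier \cite{EIP21a,EIP21b}. For the established class it is $2^{n^{O(W^8)}}$, where $W$ is the largest size of a rule or formula on \emph{either} side. In \cite{EIP21b}, membership in 2EXPTIME is extended to left-hand rules that are only progressing. These bounds stay doubly exponential when only the right-hand arity is fixed. Jansen et al.\ \cite{JKMNZ} obtain EXPTIME when all arities are bounded and heap automata for the predicates are supplied. Echenim and Peltier \cite{EP} give a polynomial procedure for a class of deterministic rules. Bozga, Iosif and Zuleger \cite{BIZ} recently lowered inclusion in regular grammars of series-parallel graphs from 2EXPTIME to EXPTIME; there, both sides are built from graphs with two terminals. Without connectivity on the right, entailment is undecidable already for lists \cite{IRV}. With connectivity but without establishment it is also undecidable in general \cite{EIP22}.

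Several of our tools are borrowed. Types made of partial parses come from \cite{KMZ,MPZ,EIP21a}, and normal derivations from the normal structures of \cite{EIP21a}. That merging dangling locations can increase tree width is known from \cite{EIP21a,BBIZ}. Our counting uses protrusion decompositions \cite{Meta}, which Baste, Sau and Thilikos \cite{BST} applied to count representatives of boundaried graphs. The lower bounds follow the scheme of \cite{EIP20}, in which the right-hand side looks for an error in an alternating computation.

\section{Definitions}

\subsection{States and Inductive Definitions}

Let $\Loc$ be a countably infinite set of locations, with $\nul\in\Loc$. A \emph{heap} $h$ is a finite partial function from $\Loc\setminus\{\nul\}$ to non-empty tuples of locations. The elements of $\dom(h)$ are its \emph{cells}, and the components of $h(\ell)$ are the \emph{fields} of $\ell$. For $X\subseteq\dom(h)$, the set $\loc(X)$ consists of the cells in $X$ and their fields. We put $\loc(h)=\loc(\dom(h))$.

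A \emph{term} is a variable or a constant from a finite set $C\ni\nil$. Constants play the role of the global parameters of \cite{IRV}. A \emph{symbolic heap} is a formula
\[\exists\tup z\,.\ \Sigma * P_1(\tup t_1)*\dots*P_r(\tup t_r)\wedge\Pi ,\]
where $\Sigma$ is a possibly empty separating conjunction of points-to atoms $t\mapsto(t_1,\dots,t_j)$, and $\Pi$ is a conjunction of equalities and disequalities. A \emph{system} is a finite set of \emph{rules} $P(\tup x)\equiv\rho$. Here $\tup x$ is a tuple of distinct variables, and $\rho$ is a symbolic heap with free variables in $\tup x$.

A \emph{store} $s$ maps the constants, and the free variables of the formulae under consideration, to locations, with $s(\nil)=\nul$. A \emph{state} is a pair $(s,h)$. Given $s$, an \emph{instance} of a rule assigns locations to all its variables, so that $\Pi$ holds and the points-to atoms allocate distinct non-null locations. An instance has a heap, a \emph{head} $P(\ell_1,\dots,\ell_p)$, and a list of \emph{calls}. The head and the calls are \emph{ground atoms}, and $\args(\alpha)$ is the set of arguments of a ground atom $\alpha$.

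A \emph{derivation} of $\alpha$ is a finite tree of instances with pairwise disjoint heaps. Its top node has head $\alpha$, and each node has one child for each of its calls, with that call as head. The heap of the derivation is the union of the heaps of its nodes. Derivations of a symbolic heap are defined likewise, with an instance of the formula on top, whose free variables are interpreted by $s$. A state $(s,h)$ is a \emph{model} of a formula if $h$ is the heap of one of its derivations. This is the usual strict semantics.

\begin{definition}
A system is \emph{connected} if all its predicates have positive arity and each rule is of one of two kinds. A \emph{pure} rule has no points-to atom and no call. An \emph{allocating} rule has the form
\[P(x_1,\dots,x_p)\equiv\exists\tup z\,.\ x_1\mapsto(t_1,\dots,t_j)*P_1(\tup u_1)*\dots*P_r(\tup u_r)\wedge\Pi,\]
where each $\tup u_i$ begins with one of $t_1,\dots,t_j$. The first argument of an atom is its \emph{root}.

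When $C=\{\nil\}$, a system is \emph{established} if $\loc(h)\subseteq\dom(h)\cup\args(\alpha)\cup\{\nul\}$ whenever $h$ is the heap of a derivation of $\alpha$.
\end{definition}

Apart from the pure rules, which we allow in addition, the first notion is ``progressing and connected'' in the sense of \cite{EIP20}. The second is implied by the usual establishment condition, that every existential variable is allocated.

\begin{definition}
A \emph{problem} $\varphi\models\psi$ consists of a predicate atom $\varphi$ over an arbitrary system, and a finite disjunction $\psi$ of symbolic heaps without points-to atoms over a connected system. It is \emph{valid} if every model of $\varphi$ is a model of $\psi$. Its \emph{size} is its total number of symbols, rules and constants included. Its \emph{arity} is the largest arity in the system of $\psi$. A predicate atom of $\psi$ is \emph{floating} if its root is quantified.
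\end{definition}

Any disjunction of symbolic heaps can serve as $\varphi$, by means of a new predicate. A points-to atom in $\psi$ can be written as a predicate with one rule, which counts towards the arity. Entailments between two atoms, as in \cite{IRV}, have no floating atoms.

\begin{example}\label{ex:tll}
Trees with linked leaves are defined in \cite{IRV} by
\[\begin{array}{rcl}
\pr{TLL}(x,l,r)&\equiv&x\mapsto(\nil,\nil,r)\wedge x=l\\
&\mid&\exists y,y',z\,.\ x\mapsto(y,y',\nil)*\pr{TLL}(y,l,z)*\pr{TLL}(y',z,r).
\end{array}\]
This system is not local. It is connected and established, and has arity $3$.
\end{example}

\subsection{Normal Derivations}

Take a derivation and a location $\ell\notin s(C)$. Consider the nodes at which $\ell$ is the value of a variable, and join such a node to its parent if $\ell$ is an argument of its head. The connected components are the \emph{threads} of $\ell$. A thread is \emph{used} if $\ell$ occurs in the heap of one of its nodes, and \emph{allocating} if $\ell$ is a cell of such a heap. Each location has at most one allocating thread.

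Replacing $\ell$ by a new location throughout one thread yields a derivation again. Indeed, equalities within each node are unchanged, calls still agree with heads, and cells remain distinct. For $G\supseteq s(C)$, a derivation is \emph{$G$-normal} if each location outside $G$ has at most one thread. The \emph{$G$-normalization} of a derivation gives a new location to every thread of every location outside $G$.

\subsection{Width}

Let $h$ be a heap and $D$ a set of locations disjoint from $\dom(h)$. The \emph{boundary} of $X\subseteq\dom(h)$ is
\[\partial X=\bigl(\loc(X)\cap\loc(\dom(h)\setminus X)\bigr)\setminus D .\]

\begin{definition}
An \emph{$(n,w)$-decomposition of $h$ modulo $D$} is a rooted tree whose leaves are the cells of $h$ and whose root is an inner node. We identify a node with the set of leaves below it. Each inner node $X$ must have at most $n$ children and satisfy $|\partial X|\le w$. By convention, the empty heap has such a decomposition.

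A state $(s,h)$ is \emph{$(n,w)$-narrow} if $h$ has an $(n,w)$-decomposition modulo $s(C)\setminus\dom(h)$. A formula is \emph{$(n,w)$-narrow} if all its models are.
\end{definition}

We refer to $w$ as the width. Call a state \emph{local} if its cells have a spanning tree of pointers such that every field of a cell is the cell itself, its parent, a child, or an unallocated constant. A local state with fewer than $n$ fields per cell is $(n,2)$-narrow: take the subtrees as inner nodes. Also, if the graph in which each $\loc(\{\ell\})$ is a clique has tree width less than $w$, then a binary tree decomposition shows that the state is $(2,w)$-narrow.

The next lemma is the standard closure argument behind protrusion decompositions.

\begin{lemma}\label{lem:parts}
Consider a rooted tree with an inner root, at most $n$ children per node, and at most $m$ marked leaves, where $m\ge1$. Its leaves can be partitioned into at most $2mn$ parts. Each part is a single leaf or a \emph{region}: a set $X\setminus Y$ without marked leaves, where $X$ is an inner node other than the root, and $Y$ is empty or an inner node below $X$.
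\end{lemma}

\begin{proof}
Let $M$ consist of the root and the parents of marked leaves, closed under least common ancestors. Then $|M|\le 2m$. Each child $X$ of a node of $M$ gives a part. If $X$ is a leaf, the part is that leaf. Otherwise it is $X\setminus Y$, where $Y$ is the topmost node of $M$ in the subtree of $X$, which is unique by closure, or $Y=\emptyset$ if there is none. Empty parts are discarded. Each leaf lies in exactly one part, determined by its lowest ancestor in $M$. Marked leaves form parts of their own. \qed
\end{proof}

\begin{lemma}\label{lem:est}
If a problem has size at most $n$ and arity $k$, and the system of $\psi$ is established, then $\psi$ is $(2n^2,2k)$-narrow.
\end{lemma}

\begin{proof}
Take a derivation of a model $(s,h)$ of $\psi$. Call the calls of its top node the \emph{top atoms}. Apply establishment to the $\{\nul\}$-normalization of the derivation of a top atom $\alpha$. This shows that, within the derivation of $\alpha$, each used thread is allocating or reaches $\alpha$ as an argument.

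Form a tree whose inner nodes are the top node and the allocating instances, and attach each cell as a leaf to the instance that allocates it. Mark the at most $n$ cells that are arguments of top atoms. Let $R=X\setminus Y$ be any region. We claim that each $\ell\in\partial R$ is an argument of the head of $X$ or of $Y$.

Suppose not. Then no thread of $\ell$ enters or leaves the part of the derivation between $X$ and $Y$. Since $\ell\in\loc(R)$ and $\ell\neq\nul$, this part contains a used thread of $\ell$. That thread must be allocating, so $\ell\in R$. There is also a used thread of $\ell$ outside this part. It is not allocating, so $\ell$ is an argument of a top atom. Thus $\ell$ is a marked cell of $R$, a contradiction.

So every region has a boundary of size at most $2k$. Put the at most $2n^2$ parts of Lemma~\ref{lem:parts} under a new root, and decompose each region $X\setminus Y$ by restricting the subtree of $X$ to it. Every resulting inner node, except the root, is a region. \qed
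\end{proof}

\section{Fragments and Their Types}\label{sec:types}

In this section and the next, we fix a problem of arity $k$ with $c=|C|$ constants, and numbers $1\le w\le n$. We assume that the problem has size at most $n$ and that each disjunct of $\psi$ has at most $w$ floating atoms.

In this section we also fix a store $s$, put $K=s(C)$, and fix a set $D$ with $\nul\in D\subseteq K$. The set $D$ holds the constants that remain unallocated. All rules in this section belong to the system of $\psi$.

\subsection{Types}

A \emph{fragment} is a pair $F=(h,B)$, where $h$ is a heap with $\dom(h)\cap D=\emptyset$ and $B\supseteq K$ is a finite set of \emph{public} locations. The locations in $\loc(h)\setminus B$ are \emph{private}.

To \emph{prune} an instance is to erase some of its calls, each of which must be the head of an instance of a pure rule. A \emph{parse} of $F$ chooses, for every cell $\ell$, a pruned instance of an allocating rule with heap $\{\ell\mapsto h(\ell)\}$, such that:
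\begin{enumerate}
\item the remaining calls, over all cells, have pairwise distinct roots, none in $D$;
\item a call whose root is a cell equals the head chosen for that cell, and the resulting relation ``calls'' on cells is acyclic;
\item the other calls, named \emph{exits}, have public roots;
\item among the heads that are not called, named \emph{entries}, at most $w$ have private roots.
\end{enumerate}
A parse thus arranges the cells in a forest, with one entry per tree.

A \emph{trace} of the parse is a tuple $(I,O,f,Z)$. Here $I$ is the set of entries, $O$ is the set of exits, and $f$ maps each exit to the entry of its tree. The set $Z$ is any set of non-public locations occurring in $I\cup O$ that includes all the private ones occurring there. Allowing $Z$ to be larger than necessary will make types compose exactly.

\begin{definition}
Let $\Tr(F)$ be the set of images of traces of parses of $F$ under the permutations of $\Loc$ that fix $B$ pointwise. The \emph{type} of $F$ is $(B,\ B\cap\dom(h),\ B\cap\loc(h),\ \Tr(F))$.
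\end{definition}

Below, ``fixing'' always means fixing pointwise. A permutation fixing $K$ maps instances to instances, so it commutes with taking types. A permutation fixing $B$ leaves the type unchanged. A trace has at most $|B|+w$ atoms, since their roots are distinct. We represent $\Tr(F)$ by its orbits, of which there are $2^{(n+|B|)^{O(1)}}$.

\begin{example}[cont.\ of Ex.~\ref{ex:tll}]
Let $F$ consist of one cell $\ell\mapsto(\ell_1,\ell_2,\nul)$, where these four locations are distinct and public and $D=\{\nul\}$. Its traces have the entry $\pr{TLL}(\ell,a,b)$ and the exits $\pr{TLL}(\ell_1,a,e)$ and $\pr{TLL}(\ell_2,e,b)$, for arbitrary locations $a,b,e$.
\end{example}

\begin{lemma}\label{lem:accept}
If $\img(s)\subseteq B$, then whether $(s,h)\models\psi$ can be decided from the type of $(h,B)$ in time $2^{(n+|B|)^{O(1)}}$.
\end{lemma}

\begin{proof}
We test whether $\Tr(h,B)$ contains a trace without exits whose entries are the calls, each occurring once, of a pruned instance of a disjunct of $\psi$. This condition on traces is invariant under permutations fixing $B$. A derivation of $\psi$ gives such a trace when its pure instances are removed. Condition~4 holds because only floating atoms can have private roots. Conversely, a parse with such a trace becomes a derivation when the erased calls and their pure instances are restored. \qed
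\end{proof}

We use two operations on fragments. The \emph{sum} of $F_1=(h_1,B_1)$ and $F_2=(h_2,B_2)$ is $F_1+F_2=(h_1\cup h_2,B_1\cup B_2)$. It is defined if the heaps have disjoint domains and no private location of one fragment is public or private in the other. For $K\subseteq B'\subseteq B$, the \emph{restriction} of $(h,B)$ to $B'$ is $(h,B')$.

\begin{lemma}\label{lem:comp}
The type of a sum or restriction is determined by the types of its arguments. With at most $m$ public locations involved, it is computable from them in time $2^{(n+m)^{O(1)}}$. The type of a fragment without private locations is computable in the same time.
\end{lemma}

\begin{proof}
\emph{Restriction.} The parses of $(h,B')$ are those parses of $(h,B)$ in which all exits, and all but at most $w$ entries, are rooted in $B'$. So we keep the elements of $\Tr(h,B)$ with this property. We replace $Z$ by any set of occurring locations outside $B'$ that contains $Z$ and all occurring locations of $(B\cap\loc(h))\setminus B'$. Finally we close under permutations fixing $B'$.

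\emph{Sum.} Let $B=B_1\cup B_2$. Say that $\tau_i=(I_i,O_i,f_i,Z_i)\in\Tr(F_i)$, for $i=1,2$, \emph{fit} if:
\begin{itemize}
\item[(a)] the sets $Z_1$, $Z_2$ and $B$ are pairwise disjoint;
\item[(b)] no exit of $\tau_1$ has the same root as an exit of $\tau_2$;
\item[(c)] each exit of one trace that is rooted at a public cell of the other fragment is an entry of the other trace (we call it \emph{matched});
\item[(d)] the arcs $f_i(o)\to o$, for matched exits $o$, form no cycle;
\item[(e)] at most $w$ entries of the two traces are rooted outside $B$.
\end{itemize}
A \emph{gluing} of such a pair deletes the matched atoms from the entries and exits. It maps each remaining exit to a remaining entry by iterating $f_1\cup f_2$. Its last component is any set of locations outside $B$ that occur in the remaining atoms, including all those of $Z_1\cup Z_2$ that do. The set of gluings depends only on the two types, and it is closed under permutations fixing $B$. We show that it equals $\Tr(F_1+F_2)$.

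Take a parse of $F_1+F_2$ and keep only the cells of $F_1$. The root of an exit of the result is a field in $h_1$, and it lies in $\dom(h_2)$ or in $B$. So it is not private in $F_1$. An entry with a private root cannot be called from $F_2$, because calls are rooted at fields. So it is an entry of the whole parse. We therefore have a parse of $F_1$, and likewise one of $F_2$. Their traces with least $Z_i$ fit, and every trace of the given parse is a gluing of them.

Conversely, let $\tau_1$ and $\tau_2$ fit. Write $\tau_i$ as the image of a trace of a parse $p_i$ of $F_i$ under a permutation $\pi_i$ fixing $B_i$. We may choose $\pi_i$ to send the private locations that do not occur in this trace to new locations, different for $i=1,2$. Each private location of $\pi_iF_i$ is then new or in $Z_i$. By (a), the sum $\pi_1F_1+\pi_2F_2$ is defined, and it is the image of $F_1+F_2$ under a permutation fixing $B$. Exits are rooted in $B$, hence never at a private cell of the other fragment. So (b)--(e) imply that $\pi_1p_1\cup\pi_2p_2$ is a parse of this sum. Its private locations that occur in $\tau_1$ or $\tau_2$ lie in $Z_1\cup Z_2$. Thus every gluing is one of its traces.

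\emph{Time.} Up to permutations fixing the public locations, a pair of traces uses a fixed pool of $(n+m)^{O(1)}$ locations. The same is true of a parse of a fragment without private locations, which has at most $m$ cells. All these objects can be enumerated within the bound. \qed
\end{proof}

\subsection{Narrow Fragments Have Few Types}

The next lemma is the key to our bound. The number $m$ of public locations enters its exponent only polynomially. Put
\[T=\bigl(1+n(3w+1)(c+8kw)^k\bigr)^{3w}.\]

\begin{lemma}\label{lem:count}
There is an absolute constant $a$ with the following property. For every set $B\supseteq K$ of size at most $m$, the fragments $(h,B)$ such that $h$ has an $(n,w)$-decomposition modulo $D$, and fewer than $n$ fields per cell, have at most $2^{(mn)^aT}$ types.
\end{lemma}

\begin{proof}
Take such a fragment, with $h$ non-empty, and a decomposition. For each $b\in(B\cap\loc(h))\setminus D$, mark one cell $\ell$ with $b\in\loc(\{\ell\})$. Lemma~\ref{lem:parts} gives parts $R_1,\dots,R_p$ with $p\le2mn$. Put $S_i=\loc(R_i)$ for the single leaves, and $S_i=\partial R_i$ for the regions.

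For a region $R_i=X\setminus Y$ we have $\partial R_i\subseteq\partial X\cup\partial Y$, so $|S_i|\le2w$. Moreover,
\begin{equation}\label{eq:public}
(B\cap\loc(R_i))\setminus D\subseteq S_i ,
\end{equation}
because each location on the left also occurs in a marked cell, which lies outside $R_i$.

Let $F_i=(h|_{R_i},K\cup S_i)$ for every part. A private location of $F_i$ occurs in no other part, and by \eqref{eq:public} it is not in $B$. Hence $(h,B)$ is the restriction to $B$ of $(\emptyset,B)+F_1+\dots+F_p$. By Lemma~\ref{lem:comp}, its type is determined by the types of the $F_i$. We bound the length of a description of these.

After a permutation fixing $B$, all the $S_i$ lie in a fixed pool of at most $m+4mn^2$ locations. A single leaf is described by its cell and fields. A region is described by $S_i$, by the second and third components of its type, and by $\Tr(F_i)$. All this, except the sets $\Tr(F_i)$, takes $(mn)^{O(1)}$ bits.

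In a parse of a region, the root of every entry and exit lies in $\loc(R_i)\setminus D$. If it is public, it lies in $S_i$, by \eqref{eq:public} and $K\subseteq B$. So a trace has at most $2w+w$ atoms. Up to permutations fixing $K\cup S_i$, each atom is specified by:
\begin{itemize}
\item its predicate, with at most $n$ choices;
\item its role, namely entry, or exit with a given $f$-image, with at most $3w+1$ choices;
\item at most $k$ arguments. Each is one of at most $c+2w$ public locations, or one of $3kw$ other locations with a bit for membership in $Z$.
\end{itemize}
There are thus at most $T$ possible orbits, and $T$ bits describe $\Tr(F_i)$. \qed
\end{proof}

\section{From Inductive Definitions to Types}

We now compute the types generated by $\varphi$. Types compose along normal derivations, so we first reduce the problem to these.

\subsection{Loose Locations}

A location is \emph{loose} in $(s,h)$ if it lies in $\loc(h)\setminus(\dom(h)\cup\img(s))$. Neither system is assumed to be established, so loose locations may exist. Put $\delta=12n^6$.

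\begin{lemma}\label{lem:loose}
If the problem is valid and $\varphi$ is $(n,w)$-narrow, then no model of $\varphi$ has more than $\delta$ loose locations.
\end{lemma}

\begin{proof}
Suppose that $(s,h)$ has more. Normalization does not decrease their number, so we may assume that $h$ has an $\img(s)$-normal derivation. We shall identify some loose locations and obtain a model that is not narrow.

Colour the locations outside $\img(s)$ with $n$ colours, so that distinct locations of one instance get distinct colours. This can be done top-down: by normality, the locations of a node that are already coloured all occur at its parent. Put $t=3n^2$. Some colour class contains a set $L$ of at least $12n^5\ge(t+1)nt$ loose locations. Assign each element of $L$ to one cell of which it is a field. The \emph{weight} of a set of cells is the number of locations assigned to it. A single cell has weight at most $n$.

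Since $(s,h)\models\psi$, the cells form a forest of at most $n$ trees, in which each cell has at most $n$ children, all of them among its fields. As long as the total weight is at least $nt$, some tree has weight at least $t$. Remove a minimal subtree of weight at least $t$. Its weight is at most $n+n(t-1)=nt$. Repeating this gives disjoint sets of cells $V_0,\dots,V_t$, each connected by pointers and of weight at least $t$.

For all $i\ne j$ choose distinct locations $\ell_{ij}\in L$ assigned to $V_i$. Identify $\ell_{ij}$ with $\ell_{ji}$ throughout the derivation. No instance contains two elements of $L$, and none of them is a cell. So the result is again a model of $\varphi$. Take an $(n,w)$-decomposition of it. Every node $X$, leaves included, satisfies $|\partial X|\le n$.

Say that $X$ \emph{splits} $V_i$ if it contains some but not all of its cells. In that case a pointer within $V_i$ joins $X$ and its complement, and its target lies in $V_i\cap\partial X$. So $X$ splits at most $n$ sets. Call $X$ \emph{large} if it contains more than $n$ of the sets. If $V_i\subseteq X$ and $V_j\cap X=\emptyset$, then $\ell_{ij}\in\partial X$. So a large node meets every $V_j$, and it contains at least $t+1-n>2n^2$ of the sets. Each of these is contained in a child or split by a child. A child that is not large accounts for at most $2n$ sets. Hence a large node has a large child. But the root is large and no leaf is, a contradiction. \qed
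\end{proof}

\begin{lemma}\label{lem:normal}
The following are equivalent.
\begin{enumerate}
\item The problem is valid, and no model of $\varphi$ has more than $\delta$ loose locations.
\item For every store $s$, every set $E$ of $\delta+1$ locations outside $\img(s)$, and every heap $h$ of an $(\img(s)\cup E)$-normal derivation of $\varphi$, we have $(s,h)\models\psi$ and some element of $E$ is not loose in $(s,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly 1 implies 2. Assume 2. If a model had a set $E$ of $\delta+1$ loose locations, the $(\img(s)\cup E)$-normalization of its derivation would contradict 2.

Now take any derivation of $\varphi$, with heap $h$. Consider the used, non-allocating threads of locations outside $\img(s)$. The $\img(s)$-normalization turns them into distinct loose locations, so there are at most $\delta$ of them. Choose $E$ to contain their locations, and put $G=\img(s)\cup E$. Every used thread of a location outside $G$ is allocating, so each such location has at most one used thread. Give new locations to its unused threads. The derivation becomes $G$-normal, and its heap is still $h$. By 2, $(s,h)\models\psi$. \qed
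\end{proof}

\subsection{The Decision Procedure}

A \emph{setting} consists of $s$ and $E$ as in Lemma~\ref{lem:normal}, together with a set $A_0\subseteq G\setminus\{\nul\}$, where $G=\img(s)\cup E$. Up to renaming there are $2^{n^{O(1)}}$ settings. In a setting, we use the types of Section~\ref{sec:types} with $D=s(C)\setminus A_0$.

For a ground atom $\alpha$ of the left-hand system, put $B_\alpha=G\cup\args(\alpha)$. A \emph{goal} is a pair $(\alpha,A)$ with $A\subseteq B_\alpha\setminus D$. Its \emph{fragments} are the pairs $(h,B_\alpha)$ such that $h$ is the heap of a $G$-normal derivation of $\alpha$ and $\dom(h)\cap B_\alpha=A$. The \emph{initial goal} is $(s(\varphi),A_0)$.

A \emph{production} for $(\alpha,A)$ consists of an instance with head $\alpha$, heap $h_0$ and calls $\alpha_1,\dots,\alpha_r$, together with goals $(\alpha_i,A_i)$. We require that $\dom(h_0),A_1,\dots,A_r$ are pairwise disjoint and that their union meets $B_\alpha$ exactly in $A$. Let $V$ consist of $G$ and the locations of the instance. Up to permutations fixing $G$, there are $2^{n^{O(1)}}$ goals and productions, and we work with representatives.

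\begin{lemma}\label{lem:grammar}
The fragments of $(\alpha,A)$ are exactly the restrictions to $B_\alpha$ of the defined sums $(h_0,V)+F_1+\dots+F_r$, over all its productions and all fragments $F_i$ of $(\alpha_i,A_i)$. Moreover, any choice of the $F_i$ gives a defined sum after a renaming that preserves their types.
\end{lemma}

\begin{proof}
In a $G$-normal derivation of $\alpha$, the subderivations of the $\alpha_i$ are $G$-normal. A location outside $B_{\alpha_i}$ that occurs in the $i$-th of them has its only thread there. So it occurs neither in $V$ nor in another subderivation. This gives a production and a defined sum.

Conversely, take a production and $G$-normal derivations of the $F_i$. Rename the locations outside $B_{\alpha_i}$ in the $i$-th derivation apart from $V$ and from the other derivations. This preserves types. If the sum was already defined, the private locations need not be moved. The heaps are now disjoint, because $\dom(h_0)$ and the $A_i$ are. Placing the derivations under the instance gives a $G$-normal derivation of $\alpha$ whose cells in $B_\alpha$ are those of $A$. \qed
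\end{proof}

Let $U$ be the bound of Lemma~\ref{lem:count} for $m=2n+\delta+1$. For every setting, the procedure does the following.
\begin{enumerate}
\item As for a context-free grammar, delete the unproductive goals and the productions that use them. Then delete the goals that are unreachable from the initial goal.
\item Compute the set of types of the fragments of each remaining goal as a least fixed point, using Lemmas~\ref{lem:comp} and~\ref{lem:grammar}. \emph{Reject as soon as one goal has more than $U$ types.}
\item Reject if some type of the initial goal fails the test of Lemma~\ref{lem:accept}, or shows that $E\subseteq\loc(h)\setminus\dom(h)$.
\end{enumerate}
It accepts if no setting leads to rejection. We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $1\le w\le n$. Let $\varphi\models\psi$ be a problem of size at most $n$ and arity $k$, with $c$ constants and at most $w$ floating atoms per disjunct. The procedure runs in time
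\[2^{(n(c+kw)^k)^{O(w)}}\ \le\ 2^{n^{O(kw)}},\]
and the following hold.
\begin{itemize}
\item {\upshape[Soundness]} If it accepts, the problem is valid.
\item {\upshape[Completeness]} If the problem is valid, and at least one of $\varphi$ and $\psi$ is $(n,w)$-narrow, it accepts.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Soundness.} If the procedure accepts, it has computed all types of all initial goals. Step~3 has then verified condition~2 of Lemma~\ref{lem:normal}.

\emph{Completeness.} By validity, $\varphi$ is narrow whenever $\psi$ is. So $\varphi$ is narrow. By Lemmas~\ref{lem:loose} and~\ref{lem:normal}, step~3 does not reject.

Let $(h,B_\alpha)$ be a fragment of a goal that survives step~1. Apply Lemma~\ref{lem:grammar} along a chain of productions leading from the initial goal to this one. It shows that, up to a permutation fixing $G$, the heap $h$ is contained in the heap $h'$ of a fragment of the initial goal. Now $(s,h')$ is a model of $\varphi$ and $s(C)\setminus\dom(h')=D$. So $h'$ has an $(n,w)$-decomposition modulo $D$. Deleting cells does not enlarge boundaries, so $h$ has one too. By Lemma~\ref{lem:count}, the goal has at most $U$ types, and step~2 does not reject.

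\emph{Time.} The fixed point takes at most $2^{n^{O(1)}}U$ rounds. Each round examines $2^{n^{O(1)}}$ productions, and at most $U^n$ tuples of types for each. One tuple costs time $2^{n^{O(1)}}$. The total is $2^{n^{O(1)}T}$, and $T=(n(c+kw)^k)^{O(w)}$. Finally, $c,k,w\le n$. \qed
\end{proof}

\begin{corollary}\label{cor:ta}
Fix $k$ and $w$. From a problem as in Theorem~\ref{thm:main}, one can compute in time polynomial in $n$ two tree automata such that $\mathcal L(\mathcal A_1)\subseteq\mathcal L(\mathcal A_2)$ implies validity. The converse holds if one of $\varphi$ and $\psi$ is $(n,w)$-narrow.
\end{corollary}

\begin{proof}
With $n$ written in unary, the set of inputs accepted by the procedure is in EXPTIME. TA inclusion is EXPTIME-complete \cite{Seidl}. \qed
\end{proof}

\noindent\emph{Remark.} The preprocessing of \cite{IRV} leaves one points-to atom per rule and turns global parameters into constants. The completeness proof there uses that all tiles are then canonical, which is what its locality test checks. This means that every remaining parameter denotes the cell allocated by the rule or the cell allocated by its caller. Merging duplicates leaves at most two parameters, so this is the case $k=w=2$ of Corollary~\ref{cor:ta}. Theorem~\ref{thm:lower}(3) shows that locality of the models alone, without a condition on parameters, would not suffice.

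\section{Complexity}

For established right-hand sides, the arity is the only quantity in the rules that has to be bounded. The size of the rules and the number of fields are unrestricted, as are the numbers of free variables and of non-floating atoms.

\begin{theorem}\label{thm:est}
Consider problems of size $n$ and arity at most $k$, with an established right-hand system and at most $k$ floating atoms per disjunct. Their validity is decidable in time $2^{(nk^k)^{O(k)}}$. For every fixed $k\ge1$ it is EXPTIME-complete.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:est}, Theorem~\ref{thm:main} applies with $c=1$, $w=2k$, and $2n^2$ in place of $n$. The reduction from TA inclusion in \cite[proof of Theorem~3]{IRV} produces entailments between unary predicates of a connected, established system. This gives hardness. \qed
\end{proof}

We now show that the exponents in Theorems~\ref{thm:main} and~\ref{thm:est} are optimal up to a constant factor.

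\begin{theorem}\label{thm:lower}
Fix $k,w\ge1$. The following hold even when $\psi$ is a single atom.
\begin{enumerate}
\item No algorithm decides in time $2^{O(n^{kw/4})}$ all problems of size $n$ and arity at most $k+4$ in which $\varphi$ is $(n,2w+1)$-narrow.
\item No algorithm decides in time $2^{O(n^{w/4})}$ all problems of size $n$ in which both systems are connected, established, and of arity at most $4w+1$.
\item Without a bound on the arity, validity is 2EXPTIME-hard even if all models of both sides are local.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove part~1 and then adapt the construction. By the time hierarchy theorem, some language is decidable in time $2^{m^{kw}}$ but not in time $2^{O(m^{3kw/4})}$, where $m$ is the input length. Deterministic time $2^{O(S)}$ equals alternating space $O(S)$ \cite{CKS}. So this language is accepted by an alternating machine with $S=m^{kw}$ tape cells. Given an input of length $m\ge2$, we build in polynomial time a problem of size $O(m^3)$ that is valid iff the input is not accepted. This proves part~1.

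\smallskip\noindent\emph{Computations.}
Configurations are words of length $S$ over an alphabet $\Lambda$, in which one letter also carries the control state. We may assume that each non-halting configuration has two successors, numbered $j=0,1$. Each letter of successor $j$ is a function $g_j$ of the \emph{window} at its position: the letter there and its two neighbours, with a special symbol at the borders.

An \emph{item} is an \emph{address} of $kw$ digits in base $m$, followed by a letter of $\Lambda$. A \emph{block} is a path labelled by a sequence of items and a closing label. The closing labels are $\#_0$ and $\#_1$, with one child, which record an existential choice; $\#_\forall$, with two children; and $\#_{\mathit{acc}}$, with none. A \emph{candidate} is a finite tree made of blocks, such that:
\begin{itemize}
\item in each block, the first address is $0$ and the last is $S-1$;
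\item in each block, exactly one letter carries a state, and this state is existential, universal or accepting, as the closing label indicates;
\item the letters of the top block spell the input, with the initial state, followed by blanks.
\end{itemize}
Candidates are recognized by a top-down tree automaton with $O(m)$ states and $O(m^2)$ transitions.

A candidate may have two kinds of \emph{error}. The first is a pair of consecutive items in a block whose addresses are not consecutive integers. The second is an item, together with an item of the same address in the block for successor $j$, such that the letter of the latter is not $g_j$ of the window of the former. The input is accepted iff some candidate has no error.

\smallskip\noindent\emph{Searchers.}
A \emph{searcher} is a nondeterministic automaton that walks down one branch until it reaches its final state. Searcher~1 finds errors of the first kind. It checks that an item with address $S-1$ is followed by another item, or it guesses a digit position at which incrementation fails. It has $O(m)$ states and $O(m^2)$ transitions.

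Searcher~2 guesses an error of the second kind and checks everything except the equality of the two addresses. It has $O(1)$ states, and a register holding the last $k$ digits read, that is, a number below $M=m^k$. An address consists of $w$ groups of $k$ digits. On completing group $l$ of the first item, the searcher \emph{sends} the register to $a_l$. On completing group $l$ of the second item, it sends the register to $b_l$. So each complete run sends exactly once to each of $a_1,b_1,\dots,a_w,b_w$.

\smallskip\noindent\emph{Channels.}
The values sent to $a_l$ and $b_l$ are compared by consuming a list from both ends. We use predicates $P[v]$ indexed by numbers $0\le v<M$. The index is represented by $k$ extra parameters, ranging over $m$ constants that $\varphi$ declares pairwise distinct. Shifting a digit into the index needs no case distinction. Incrementing or decrementing it takes $O(km)$ rules, which test parameters for equality with constants. Define
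\[\begin{array}{rcll}
\pr{Fw}[0](x,p,u,t)&\equiv&x\mapsto(t,p)\wedge x=u,\\
\pr{Fw}[v](x,p,u,t)&\equiv&\exists y\,.\ x\mapsto(y,p)*\pr{Fw}[v-1](y,x,u,t)&\quad(v>0),\\
\pr{Bw}[M-1](x,p,u,t)&\equiv&x\mapsto(p,t)\wedge x=u,\\
\pr{Bw}[v](x,p,u,t)&\equiv&\exists y\,.\ x\mapsto(p,y)*\pr{Bw}[v+1](y,x,u,t)&\quad(v<M-1).
\end{array}\]
Put $\chi^a_l[v]=\pr{Fw}[v](a_l,\nil,u_l,t_l)$ and $\chi^b_l[v]=\pr{Bw}[v](b_l,\nil,t_l,u_l)$. The formula $\chi^a_l[0]*\chi^b_l[0]$ describes a \emph{channel}: a doubly-linked list of $M+1$ cells from $a_l$ to $b_l$. Let $\chi$ be the separating conjunction of these $w$ formulae.

In a channel, $\chi^a_l[v]$ can cover only the first $v+1$ cells, and $\chi^b_l[v']$ only the last $M-v'$. So they can partition the channel only if $v=v'$. In that case they do, with $u_l$ and $t_l$ the two cells at which they meet.

\smallskip\noindent\emph{The left-hand side.}
A node $x$ with label $\gamma$ and children $\tup y$ is represented by the cell $x\mapsto(\hat\gamma,\tup y,\tup a,\tup b)$. As in \cite{IRV}, $\hat\gamma$ is a binary code of fixed length, written with $\nil$ and $x$. The automaton for candidates gives a predicate $\pr{Cand}(x,\tup a,\tup b)$, with one auxiliary predicate per state and one rule per transition. We take $\varphi=\pr{Root}(r)$, where
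\[\pr{Root}(r)\equiv\exists x,\tup a,\tup b,\tup u,\tup t\,.\ r\mapsto(x,\tup a,\tup b)*\pr{Cand}(x,\tup a,\tup b)*\chi\wedge\Pi\]
and $\Pi$ says that the $m$ constants are distinct.

To decompose a model, place $r$, the candidate and the $w$ channels under the root. Decompose the candidate into its subtrees and each channel into its prefixes. The boundary of a subtree contains at most its top cell, $\tup a$ and $\tup b$. The boundary of a prefix has at most three elements. So $\varphi$ is $(n,2w+1)$-narrow.

\smallskip\noindent\emph{The right-hand side.}
Let $\pr{Any}(x)$ describe all labelled trees, with $\tup a$ and $\tup b$ quantified in each rule. A transition of a searcher from $q$ to $q'$ that reads $\gamma$ and moves to child $j$ gives the rule
\[\pr S_q[v](x)\equiv\exists\tup y,\tup a,\tup b,\tup u,\tup t\,.\ x\mapsto(\hat\gamma,\tup y,\tup a,\tup b)*\pr S_{q'}[v'](y_j)*\pr{Any}(y_{1-j})*\theta .\]
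Here $v'$ is the new register value, and $\pr{Any}(y_{1-j})$ is present only if there are two children. The formula $\theta$ is $\chi^a_l[v']$ or $\chi^b_l[v']$ if the transition sends to $a_l$ or $b_l$, and $\emp$ otherwise. For a final state $q'$, the call $\pr S_{q'}[v'](y_j)$ is replaced by $\pr{Any}(y_j)$. The predicates of searcher~1 have no index. With $q_1$ and $q_2$ the initial states of the searchers, we take $\psi=\pr{Err}(r)$, where
\[\begin{array}{rcl}
\pr{Err}(r)&\equiv&\exists x,\tup a,\tup b,\tup u,\tup t\,.\ r\mapsto(x,\tup a,\tup b)*\pr S_{q_1}(x)*\chi\\
&\mid&\exists x,\tup a,\tup b,\tup u,\tup t\,.\ r\mapsto(x,\tup a,\tup b)*\pr S_{q_2}[0](x).
\end{array}\]
This system is connected and has arity $k+4$. The problem has size $O(m^2\log m)$.

In a model of $\varphi$, the instances of $\pr S$ and $\pr{Any}$ in a derivation of $\psi$ cover exactly the cells of the candidate, and they describe a complete run of a searcher. The first rule of $\pr{Err}$ therefore applies iff there is an error of the first kind. With the second rule, each channel must be covered by the two atoms sent to its ends. This is possible iff the two addresses agree in every group. So the second rule applies iff there is an error of the second kind. Hence the problem is valid iff every candidate has an error, which proves part~1.

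\smallskip\noindent\emph{Part 2.}
Take $k=1$. An index now has only $m$ values, so we make it part of the predicate name and drop the constants. Instead of quantifying them again in each rule, pass $\tup a,\tup b,\tup u,\tup t$ from $\pr{Err}$ to the predicates $\pr S_q$, and pass $\tup a,\tup b$ to $\pr{Any}$. The size is still $O(m^3)$, and the correctness argument is unchanged. Every derivation of $\pr{Root}$ or $\pr{Err}$ allocates all of $\tup a,\tup b,\tup u,\tup t$. Thus both systems are connected and established, with arity at most $4w+1$.

\smallskip\noindent\emph{Part 3.}
Start from an alternating machine with exponential space, and use binary addresses of polynomial length. Omit the channels and the fields $\tup a,\tup b$. Searcher~2 now keeps one pair of parameters for each digit of the first address. On reading digit $d\in\{0,1\}$ at cell $x$, it passes on a pair with a new existential variable in position $d$ and with $x$ in the other position. On reading the corresponding digit $d'$ of the second address at cell $x'$, its rule asserts that $x'$ equals component $d'$ of this pair. Since $x\ne x'$, this can be satisfied iff $d=d'$.

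The problem has polynomial size. All models of both sides are trees, with additional pointers only to $\nul$ and from a cell to itself. Alternating exponential space equals 2EXPTIME \cite{CKS}, which is closed under complement. \qed
\end{proof}

Suppose that the arity may grow without bound with $n$ at width $3$, or that the width may do so at arity $5$. By part~1, no algorithm then runs in time $2^{n^{O(1)}}$. So Corollary~\ref{cor:ta} extends to neither case.

\section{Conclusion}

The polynomial reduction of entailment to tree automata inclusion does not depend on locality, nor on the form of the left-hand rules. It exists whenever the right-hand arity $k$ and the width $w$ of one side are bounded, and the time needed to decide entailment is then $2^{n^{\Theta(kw)}}$. For established right-hand sides, a bound on the arity is enough.

We measure arity on rules that allocate at most one cell. Splitting a larger rule can increase it, and we leave open whether Theorem~\ref{thm:est} holds with the arity measured before splitting. We have not implemented the procedure.

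\end{document}
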